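\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cross}{\textup{Cross}}
\newcommand{\Cov}{\textup{Cov}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{\Large A short proof that smooth Gaussian fields have an\\ unbounded nodal hypersurface in dimension $d\ge3$}}
\author{Claude}
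\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin, Rivera, Rodriguez and Vanneuville proved that, for a class of smooth Gaussian fields on $\R^d$, $d\ge3$, which includes the Bargmann--Fock field, the level sets close to level $0$ percolate in a thick slab and have a component that passes within polylogarithmic distance of every point. We give a short proof of this theorem. One step of gradient ascent turns the problem into a planar one, in which the normal derivative of the field acts as an independent enhancement. The proof works in slabs of any positive thickness, and for any decay exponent of the kernel larger than $d$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $f$ be a smooth Gaussian field on $\R^d$ which is centered, stationary and isotropic. In the plane, the percolation of the excursion sets $\{f\ge\ell\}$ is well understood. Under suitable conditions, the nodal lines are bounded \cite{Alex}, box-crossing estimates hold at level $0$ \cite{BG,KT}, and $0$ is the critical level \cite{RV,MV,MRV}. Duminil-Copin, Rivera, Rodriguez and Vanneuville \cite{DRRV} showed that the picture changes when $d\ge3$: for positively correlated fields with fast decay of correlations, the nodal set $\{f=0\}$ percolates. The purpose of this paper is to give a much shorter proof of their result.

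\subsection{The Bargmann--Fock field in dimension $d\ge3$}

The main example is the Bargmann--Fock field, whose covariance is $\E[f(x)f(y)]=e^{-|x-y|^2/2}$. Write $\ell_c(d)$ for the supremum of the levels $\ell$ at which $\{f\ge\ell\}$ a.s.\ has an unbounded component.

\begin{theorem}[\cite{DRRV}]\label{thm:BF}
For the Bargmann--Fock field with $d\ge3$, we have $\ell_c(d)>0$, and $\{f=\ell\}$ a.s.\ has an unbounded component whenever $|\ell|$ is small enough.
\end{theorem}

Earlier results of this type are due to Campanino and Russo \cite{CR} for Bernoulli percolation and to Drewitz, Pr\'evost and Rodriguez \cite{DPR} for the discrete Gaussian free field. Sharpness of the phase transition and uniqueness of the unbounded component were obtained by Severo \cite{Sev22,Sev24}; we use neither.

\subsection{The result for a family of Gaussian fields}

We work in the setting of \cite{DRRV}. Let $W$ be a white noise on $\R^d$ and let $f$ be the continuous version of $q\star W$, where the kernel $q:\R^d\to\R$ is as follows.

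\begin{ass}[with parameter $\beta>d$]\label{ass}
\leavevmode
\begin{itemize}[noitemsep]
\item The kernel $q$ is radial, non-negative and not identically zero.
\item It is $C^{10}$ and, for some $\eps>0$, its derivatives of order at most $10$ are $O(|x|^{-d/2-\eps})$.
\item Its derivatives of order at most $1$ are $O(|x|^{-\beta})$.
\end{itemize}
\end{ass}

The Bargmann--Fock field corresponds to $q(x)=(2/\pi)^{d/4}e^{-|x|^2}$, so Theorem~\ref{thm:BF} is contained in the next statement. For $n\le d$, we regard $\R^n$ as the subspace $\R^n\times\{0\}^{d-n}$ of $\R^d$.

\begin{theorem}\label{thm:main}
Let $d\ge3$, let $q$ satisfy Assumption~\ref{ass} for some $\beta>d$, and let $L>0$. There exist $N,\delta>0$ such that a.s., for every $\ell\in[-\delta,\delta]$,
\begin{itemize}
\item[i)] $\{f=\ell\}\cap(\R^2\times[0,L])$ has an unbounded component;
\item[ii)] for each $d'\in\{3,\dots,d\}$, the set $\{f=\ell\}\cap\R^{d'}$ has an unbounded component $\calC$ which, for all $R$ larger than some random $R_0$, meets every closed Euclidean ball of radius $(\log R)^N$ contained in $[-R,R]^{d'}$.
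\end{itemize}
\end{theorem}

The main theorem of \cite{DRRV} is this statement for $\beta$ larger than some $\beta_0>d$, for some large $L$, and for each fixed $\ell$. The improvements in $\beta$, $L$ and $\ell$ require no extra work here.

\subsection{Strategy of the proof}

Fix $d'\in\{3,\dots,d\}$ and restrict $f$ to $\R^{d'}$. Nothing is lost on a first reading by taking $d'=d=3$.

\medskip

\textbf{Reduction to a planar model.} For $u\in C^2(\R^{d'})$ and $A\subset\R^{d'}$, let $\|u\|_A:=\sup_A(|u|+|\nabla u|+|\nabla^2u|)$, where the Hessian is measured in operator norm. Let $B(x,1)$ be the closed unit ball around $x$, and set
\begin{equation}\label{eq:plus}
M_u(x):=1+\|u\|_{B(x,1)},\qquad
\Phi_u(x):=x+\frac{\nabla u(x)}{M_u(x)},\qquad
u^+(x):=u(x)+\frac{|\nabla u(x)|^2}{2M_u(x)}.
\end{equation}
The map $\Phi_f$ is one step of gradient ascent. It moves points by at most $1$, and Taylor's formula gives $f\circ\Phi_f\ge f^+$. So it sends connected subsets of $\{f^+>\ell\}$ to nearby connected subsets of $\{f>\ell\}$. We will show that $\{f^+>\ell\}$ percolates \emph{inside the plane $\R^2$} for some $\ell>0$.

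Write $\cross_R(u>\ell)$ for the event that $\{u>\ell\}$ contains a path in $[0,3R]\times[0,R]$ joining the left and right sides. The following estimate is the core of the paper.

\begin{proposition}\label{prop:key}
For every $\theta>0$, we have $\Pro[\cross_R(f^+>R^{-\theta})]\to1$ as $R\to\infty$.
\end{proposition}

\textbf{The normal derivative is an independent enhancement.} Let $\eta$ be a small negative power of $R$. By planar theory, $\{f>-\eta/4\}$ crosses the rectangle with high probability. Now $f^+\ge f+\eta$ except where $\nabla f$ is small, and a failure matters only where $|f|\le\eta$. So the only obstacles are the points at which $f$, $\partial_1f$, $\partial_2f$ and $\partial_3f$ are all small. We cut the rectangle into mesoscopic cells and make three observations.
\begin{itemize}
\item In each cell, the set where $f$, $\partial_1f$ and $\partial_2f$ are small is covered by a bounded number of tiny discs.
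\item By reflection symmetry, $\partial_3f_{|\R^2}$ is independent of $f_{|\R^2}$, so it is unlikely to be small on these discs. Hence the cells containing an obstacle are dominated by a Bernoulli percolation of density $1/20$ which is \emph{independent of $f_{|\R^2}$}. This is where $d\ge3$ matters.
\item Lowering a Gaussian field by $\eta$ on such a random set of cells costs no more than lowering it by $\eta/2$ everywhere.
\end{itemize}
Thus $f^+$ does at least as well as $f+\eta/2$, and it crosses the rectangle at level $\eta/4$. Standard planar arguments then give the theorem.

\medskip

\textbf{Relation to earlier work.} The proof in \cite{DRRV} has to join crossings that lie in different parallel planes. This is done with a Mermin--Wagner type deformation argument (which uses stratified Morse theory and a Kac--Rice type formula), a box-crossing estimate with many contact points, and a two-arms estimate based on a local FKG inequality. Here the crossings that build the unbounded component all lie in one plane, and none of these steps is needed. Apart from standard Gaussian tail bounds, we quote three results: Pitt's inequality \cite{Pitt}, the box-crossing theorem of \cite{KT} and the domination theorem of \cite{LSS}.

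Several ideas are borrowed. Viewing the extra dimension as an enhancement goes back to Aizenman and Grimmett \cite{AG}. The bound $f\circ\Phi_f\ge f^+$ is the usual descent lemma of gradient methods. The truncation, the polynomial bound on the near-critical window and the sprinkled version of Kesten's renormalization \cite{Kes} follow Muirhead and Vanneuville \cite{MV}. We count almost critical points by a multi-point version of a grid argument of Nazarov and Sodin \cite{NS}. Paying for local errors by shifting the white noise is in the spirit of \cite{Sev22}. Finally, as in \cite{DRRV}, we pass from excursion sets to level sets by a topological lemma.

\medskip

\textbf{Organization of the paper.} Section~\ref{sec:prelim} collects notation and preliminary facts. Proposition~\ref{prop:key} is proved in Section~\ref{sec:key}, and Section~\ref{sec:renorm} turns it into percolation in the plane. Items i) and ii) of Theorem~\ref{thm:main} are derived in Sections~\ref{sec:slab} and~\ref{sec:giant}. The appendices contain the proofs of the auxiliary results that are essentially known.

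\section{Notations and preliminary properties}\label{sec:prelim}

From now on $d$, $q$ and $d'$ are fixed. Fields are restricted to $\R^{d'}$, and gradients and balls are taken in $\R^{d'}$. The constants $c,C>0$ may depend on $q$ and may change from line to line.

\subsection{Truncation and other notations}

We write $B(s)$ for the closed ball of radius $s$ around $0$, and $D(s):=B(s)\cap\R^2$. Fix a smooth radial function $\chi:\R^d\to[0,1]$ that equals $1$ near the origin and vanishes at distance $1/4$ or more from it. For $s\ge1$ so large that $q_s:=q\,\chi(\cdot/s)$ is not identically zero, let $f_s:=q_s\star W$. Then $f_s(x)$ depends only on the noise within distance $s/4$ of $x$. The fields $f$ and $f_s$ are a.s.\ $C^2$, their covariances are non-negative, and their laws are invariant under isometries and under a change of sign.

The next two lemmas are standard, and are proved in Appendix~\ref{app:gauss}.

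\begin{lemma}[Truncation]\label{lem:trunc}
There exists $\kappa\in(0,1/2]$ such that, for every $K\ge1$ and all $s\ge s_0(K)$,
\[
\Pro\big[\,\|f\|_{B(s^K)}\le s\ \text{ and }\ \|f-f_s\|_{B(s^K)}\le s^{-\kappa}\,\big]\ge1-\exp(-s^\kappa).
\]
\end{lemma}

\begin{lemma}[Non-degeneracy]\label{lem:nondeg}
Let $k\ge1$ and $\rho>0$. For $y_1,\dots,y_k\in\R^2$ at mutual distances at least $\rho$, the vector $(f(y_j),\partial_1f(y_j),\partial_2f(y_j))_{j\le k}$ has a density, which is bounded by a constant depending only on $q$, $k$ and $\rho$.
\end{lemma}

\subsection{One step of gradient ascent}

Recall \eqref{eq:plus}. The map $u\mapsto u^+$ commutes with isometries, and $u^+(x)$ depends only on $u_{|B(x,1)}$.

\begin{lemma}\label{lem:ascent}
Let $u,v\in C^2(\R^{d'})$. The maps $\Phi_u$ and $u^+$ are continuous and, for every $x$,
\[
|\Phi_u(x)-x|\le1,\qquad u(\Phi_u(x))\ge u^+(x)\ge u(x),\qquad |u^+(x)-v^+(x)|\le3\|u-v\|_{B(x,1)}.
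\]
\end{lemma}

\begin{proof}
Continuity is clear. Let $a=|\nabla u(x)|$ and $M=M_u(x)$. The first bound holds because $a\le M$. Since $|\nabla^2u|\le M$ on $B(x,1)$, Taylor's formula gives
\[
u(\Phi_u(x))\ge u(x)+\frac{a^2}{M}-\frac M2\Big(\frac aM\Big)^2=u^+(x).
\]
For the last bound, note that both partial derivatives of $(a,M)\mapsto a^2/(2M)$ are bounded by $1$ on the convex set $\{0\le a\le M,\ M\ge1\}$.
\end{proof}

\subsection{The FKG inequality and Russo--Seymour--Welsh theory}

Let $h$ be $f$ or $f_s$. By Pitt's theorem \cite{Pitt}, increasing events of a Gaussian vector with non-negative covariances are positively correlated. This extends to increasing events for $h$ that are open for the uniform norm on a cube: apply it to $h_n-t$, where $h_n$ interpolates $h$ multilinearly on a grid of mesh $1/n$, and let $n\to\infty$ and then $t\downarrow0$. We call this the FKG inequality.

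We use the following case of \cite[Theorem 1]{KT}. There is an increasing homeomorphism $\psi$ of $[0,1]$ with the following property. For any positively associated bond percolation on $\Z^2$ that is invariant under the lattice symmetries, and any $n\ge1$, if $[-n,n]^2$ is crossed from left to right with probability $p$, then $[-3n,3n]\times[-n,n]$ is crossed from left to right with probability at least $\psi(p)$.

Given a rectangle and a continuous function $u$ on it, define the \emph{threshold}
\[
T(u):=\sup_\gamma\min_\gamma u,
\]
where $\gamma$ ranges over the left--right paths in the rectangle. Thus $\{u>\ell\}$ contains such a path if and only if $T(u)>\ell$.

\begin{lemma}\label{lem:rsw}
Let $h$ be $f$ or $f_s$ and let $R>0$. The following holds with $c,C$ independent of $s$ and $R$.
\begin{itemize}[noitemsep]
\item[i)] $\{h>0\}$ crosses $[0,R]^2$ from left to right with probability $1/2$.
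\item[ii)] $\Pro[\cross_R(h>0)]\ge c$.
\item[iii)] For $R\ge2s$, the set $\{f_s>0\}\cap\R^2$ contains a path from $D(2s)$ to $\partial D(R)$ with probability at most $C(s/R)^c$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be the mass that $W$ gives to a large ball of $\R^d$. Then $h=Z\phi+h'$, where $h'$ is independent of $Z$ and $\phi$ is deterministic and positive on the rectangle under consideration. So $T(h)$ is strictly increasing in $Z$, and its law has no atom. By planar duality, $-T(h)$ is the top--bottom threshold of $-h$. For a square, the law of $T(h)$ is therefore symmetric, which gives i).

For ii), declare an edge of $\frac R{2n}\Z^2$ open if $h>0$ at both its ends, and apply \cite{KT} to this model. As $n\to\infty$, the thresholds defined with lattice paths converge to the continuous ones, by uniform continuity. Since these have no atom at $0$, we get ii) with $c=\psi(1/2)$.

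For iii), the annulus $[-\frac{3a}2,\frac{3a}2]^2\setminus(-\frac a2,\frac a2)^2$ is a union of four $3a\times a$ rectangles. By ii) and the FKG inequality, it contains a circuit of $\{f_s<0\}$ around $0$ with probability at least $\psi(1/2)^4$. These events are independent for $a=9^js$, $j\ge1$, and iii) follows.
\end{proof}

The last planar input is that the near-critical window is polynomially small.

\begin{proposition}\label{prop:window}
There exists $\theta_0>0$ such that $\Pro[\cross_R(f>-R^{-\theta_0})]\to1$ as $R\to\infty$.
\end{proposition}

This is \cite[Theorem 1.15]{MV} when $f_{|\R^2}$ is the convolution of a \emph{planar} white noise with a suitable non-negative kernel, as is the case for the Bargmann--Fock field. Assumption~\ref{ass} is not stated in that form, so we give a proof in Appendix~\ref{app:window}.

\section{The normal derivative lifts crossings above level zero}\label{sec:key}

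This section is devoted to Proposition~\ref{prop:key}.

\subsection{Setting of the proof}

Fix $\theta>0$ and an integer $K$ with $6/K<\min(\theta,\theta_0)$. In this section, constants may also depend on $K$. We set
\[
\calR:=[0,3R]\times[0,R],\qquad r:=R^{1/K},\qquad\eta:=r^{-6}.
\]
Throughout, $R$ is large; in particular $\eta/4\ge\max(R^{-\theta},R^{-\theta_0})$. ``With high probability'' means with probability tending to $1$ as $R\to\infty$. By Lemma~\ref{lem:trunc}, the event
\[
G:=\big\{\|f\|_{B(4R)}\le r\ \text{ and }\ \|f-f_r\|_{B(4R)}\le r^{-\kappa}\big\}
\]
holds with high probability. Consider the set of \emph{almost critical points}
\[
\Sigma:=\big\{x\in\calR:\ |f(x)|\le\eta,\ |\partial_1f(x)|\le r^{-2},\ |\partial_2f(x)|\le r^{-2}\big\},
\]
and note that it is determined by $f_{|\R^2}$.

The \emph{cells} are the squares $Q_z:=rz+[0,r]^2$, $z\in\Z^2$, that meet $\calR$. There are at most $CR^2$ of them, and $z$ always ranges over their indices. Let $\rho\in(0,1)$ be a constant, to be chosen in Lemma~\ref{lem:dom}. We say that $Q_z$ is \emph{bad}, and set $\xi_z:=1$, if
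\[
|\partial_3f_r(x)|\le\rho\quad\text{for some }x\in\Sigma\cap Q_z.
\]
Otherwise we set $\xi_z:=0$. Let also $(\omega_z)$ be i.i.d.\ Bernoulli variables of parameter $1/20$, independent of $W$. The proof consists of three comparisons.

\begin{lemma}[The field is lifted outside the bad cells]\label{lem:gain}
On $G$, every $x\in\calR$ such that $f(x)-\eta\sum_z\xi_z\un_{Q_z}(x)>-3\eta/4$ satisfies $f^+(x)>\eta/4$.
\end{lemma}

\begin{lemma}[Bad cells are dominated by an independent percolation]\label{lem:dom}
One can choose $\rho$, independently of $R$, so that with high probability the conditional law of $(\xi_z)$ given $f_{|\R^2}$ is stochastically dominated by the law of $(\omega_z)$.
\end{lemma}

\begin{lemma}[Independent defects are absorbed by a shift]\label{lem:absorb}
There is a field $\tilde f$ with the same law as $f$ such that, with high probability, $f-\eta\sum_z\omega_z\un_{Q_z}\ge\tilde f-\eta/2$ on $\calR$.
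\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We apply the three lemmas in turn. In the second step we use that, given $f_{|\R^2}$, the crossing event is decreasing in $(\xi_z)$. This gives
\begin{align*}
\Pro\big[\cross_R(f^+>\eta/4)\big]
&\ge\Pro\big[\cross_R\big(f-\eta\textstyle\sum_z\xi_z\un_{Q_z}>-3\eta/4\big)\big]-o(1)\\
&\ge\Pro\big[\cross_R\big(f-\eta\textstyle\sum_z\omega_z\un_{Q_z}>-3\eta/4\big)\big]-o(1)\\
&\ge\Pro\big[\cross_R(f>-\eta/4)\big]-o(1).
\end{align*}
The last probability tends to $1$ by Proposition~\ref{prop:window}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gain}}

If $f(x)>\eta/4$, we are done because $f^+\ge f$. Otherwise, the hypothesis implies that $x$ is in no bad cell and that $-3\eta/4<f(x)\le\eta/4$. We claim that $|\nabla f(x)|\ge r^{-2}$. If $x\notin\Sigma$, this follows from the definition of $\Sigma$. If $x\in\Sigma$, then $|\partial_3f_r(x)|>\rho$, so $|\partial_3f(x)|\ge\rho-r^{-\kappa}\ge r^{-2}$. Since $M_f(x)\le1+r$ on $G$, we conclude that
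\[
f^+(x)\ge f(x)+\frac{r^{-4}}{2(1+r)}\ge f(x)+\eta>\eta/4.
\]

\subsection{Proof of Lemma~\ref{lem:dom}}

Let $k:=2K+1$.

\medskip

\textbf{Step 1.} We show that for any fixed $\rho$, with high probability,
\begin{equation}\label{eq:few}
\text{no cell contains $k$ points of $\Sigma$ at mutual distances at least $\rho$.}
\end{equation}
Suppose that $G$ holds and \eqref{eq:few} fails. Replace each of the $k$ points by a nearest point of the grid $r^{-3}\Z^2$. We obtain grid points $y_1,\dots,y_k$, within distance $1$ of a single cell and at mutual distances at least $\rho/2$. By Taylor's formula and the bound $|\nabla^2f|\le r$, they satisfy
\begin{equation}\label{eq:grid}
|f(y_j)|\le4r^{-5},\qquad|\partial_1f(y_j)|\le2r^{-2},\qquad|\partial_2f(y_j)|\le2r^{-2}\qquad(1\le j\le k).
\end{equation}
There are at most $Cr^{2K}r^{8k}$ such tuples of grid points. By Lemma~\ref{lem:nondeg}, each satisfies \eqref{eq:grid} with probability at most $C_\rho r^{-9k}$. Hence \eqref{eq:few} fails with probability at most $\Pro[G^c]+C_\rho r^{2K-k}$, which tends to $0$.

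\medskip

\textbf{Step 2.} For $x,y\in\R^2$, we have
\[
\E[f(x)\,\partial_3f_r(y)]=\int_{\R^d}q(x-w)\,\partial_3q_r(y-w)\,dw=0,
\]
because the integrand is odd in $w_3$. So the Gaussian fields $f_{|\R^2}$ and $(\partial_3f_r)_{|\R^2}$ are independent. Condition on $f_{|\R^2}$. This fixes $\Sigma$ and leaves the law of $(\partial_3f_r)_{|\R^2}$ unchanged. The latter field is independent on sets at distance at least $r$ from each other. Hence $(\xi_z)$ is conditionally $1$-dependent: its restrictions to two sets of indices at $\ell^\infty$-distance at least $2$ are independent.

By the theorem of Liggett, Schonmann and Stacey \cite[Theorem 0.0]{LSS}, there is an absolute constant $p_0>0$ such that any $1$-dependent family of $\{0,1\}$-valued variables indexed by a subset of $\Z^2$, each equal to $1$ with probability at most $p_0$, is dominated by i.i.d.\ Bernoulli variables of parameter $1/20$. It remains to bound the marginals.

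When \eqref{eq:few} holds, each set $\Sigma\cap Q_z$ is covered by $k$ discs of radius $\rho$. By stationarity and Lemma~\ref{lem:trunc}, we then have
\[
\Pro\big[\xi_z=1\,\big|\,f_{|\R^2}\big]\le k\,\Pro\Big[\min_{D(\rho)}|\partial_3f_r|\le\rho\Big]\le k\,\Pro\Big[\min_{D(\rho)}|\partial_3f|\le2\rho\Big]+k\exp(-r^\kappa).
\]
As $\rho\downarrow0$, the last probability decreases to $\Pro[\partial_3f(0)=0]=0$. So we can fix $\rho$ such that the right-hand side is at most $p_0$ for all large $R$.

\subsection{Proof of Lemma~\ref{lem:absorb}}

Let $\widehat Q_z:=Q_z\times[0,1]^{d-2}$, $Z_z:=W(\widehat Q_z)/r$ and $\phi_z:=q\star\un_{\widehat Q_z}\ge0$. The $Z_z$ are independent standard Gaussian variables, and
\[
f=f'+\frac1r\sum_zZ_z\phi_z
\]
with $f'$ independent of $(Z_z)$. By Assumption~\ref{ass}, the number $m:=\int_{\R^2\times[0,1]^{d-2}}q$ is positive and finite. Each $x\in Q_z$ is a corner of a square of side $r/2$ contained in $Q_z$, and the integral of $q$ over $[0,r/2]^2\times[0,1]^{d-2}$ tends to $m/4$. Therefore
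\begin{equation}\label{eq:phi}
\phi_z\ge\frac m5\,\un_{Q_z}\qquad\text{and}\qquad\sum_z\phi_z\le m\qquad\text{on }\R^2.
\end{equation}
Set $a:=5r\eta/m=5r^{-5}/m$ and $Y_z:=Z_z-a\omega_z$. The first bound in \eqref{eq:phi} gives
\begin{equation}\label{eq:Y}
f-\eta\sum_z\omega_z\un_{Q_z}\ge f'+\frac1r\sum_zY_z\phi_z\qquad\text{on }\R^2.
\end{equation}

Let $\Psi$ be the standard Gaussian distribution function. That of $Y_z$ is
\[
F(t)=\Psi(t)+\tfrac1{20}\big(\Psi(t+a)-\Psi(t)\big).
\]
If $|t|\le1/(2a)$, the Gaussian density varies on $[t,t+a]$ by a factor at most $e^{1/2+a^2}\le2$, and therefore $F(t)\le\Psi(t+a/10)$. The variables $\tilde Z_z:=\Psi^{-1}(F(Y_z))$ are i.i.d.\ standard Gaussian and independent of $f'$, so
\[
\tilde f:=f'+\frac1r\sum_z\tilde Z_z\phi_z
\]
has the same law as $f$. With probability at least $1-CR^2\exp(-cr^{10})$, we have $|Y_z|\le1/(2a)$ for all $z$, and hence $Y_z\ge\tilde Z_z-a/10$ for all $z$. By the second bound in \eqref{eq:phi}, the right-hand side of \eqref{eq:Y} is then at least $\tilde f-am/(10r)=\tilde f-\eta/2$.

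\section{Renormalization}\label{sec:renorm}

We now pass from one large scale to the whole plane, by the classical argument.

\begin{proposition}\label{prop:plane}
There exists $\ell_0>0$ such that $\{f^+>\ell_0\}\cap\R^2$ a.s.\ has a unique unbounded component $U$. Moreover, for all large $s$,
\[
\Pro\big[U\text{ contains a circuit around $0$ in }D(s)\big]\ge1-\exp(-s^{\kappa/2}).
\]
\end{proposition}

\begin{proof}
Let $p(s,\ell):=1-\Pro[\cross_s(f^+>\ell)]$. Lengthwise crossings of four $3s\times s$ rectangles and of their three square overlaps produce a lengthwise crossing of a $9s\times s$ strip. So $\{f^+>\ell\}$ fails to cross such a strip with probability at most $7p(s,\ell)$.

Let $s$ be large. The rectangle $[0,9s]\times[0,3s]$ contains two such strips at distance $s$ from each other, and the restrictions of $(f_s)^+$ to them are independent. By Lemmas~\ref{lem:trunc} and~\ref{lem:ascent}, we have $|f^+-(f_s)^+|\le3s^{-\kappa}$ on this rectangle, except with probability $\exp(-s^\kappa)$. Replacing $f^+$ by $(f_s)^+$, using independence, and returning to $f^+$, we get
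\begin{equation}\label{eq:rec}
p(3s,\ell)\le\exp(-s^\kappa)+\Big(\exp(-s^\kappa)+7p(s,\ell+6s^{-\kappa})\Big)^2.
\end{equation}
For $n\ge0$, set
\[
s_n:=3^nR,\qquad\lambda_n:=R^{-\kappa/2}-6\sum_{j<n}s_j^{-\kappa},\qquad b_n:=\tfrac1{200}\exp(-3^{\kappa n}).
\]
Fix $R$ so large that $\lambda_n\ge\ell_0:=R^{-\kappa/2}/2$ and $\exp(-s_n^\kappa)\le b_{n+1}/2$ for all $n$, and that $p(s_0,\lambda_0)\le b_0$. The last condition is provided by Proposition~\ref{prop:key}. If $p(s_n,\lambda_n)\le b_n$, then \eqref{eq:rec} and $3^\kappa\le2$ give
\[
p(s_{n+1},\lambda_{n+1})\le b_{n+1}/2+(8b_n)^2\le b_{n+1}.
\]
Hence $p(s_n,\ell_0)\le b_n$ for every $n$.

Let $E_n$ be the event that $\{f^+>\ell_0\}$ contains both a circuit around $0$ in $[-\frac{3s_n}2,\frac{3s_n}2]^2\setminus(-\frac{s_n}2,\frac{s_n}2)^2$ and a left--right crossing of $[0,9s_n]\times[-\frac{s_n}2,\frac{s_n}2]$. Then $\Pro[E_n^c]\le11b_n$. The $n$-th crossing meets the $n$-th and $(n+1)$-th circuits. So on $\bigcap_{j\ge n}E_j$, the circuits of index at least $n$ lie in one unbounded component, and no other unbounded component exists. The first claim follows by the Borel--Cantelli lemma. For the second, take the largest $n$ with $3s_n\le s$, and note that $\sum_{j\ge n}11b_j\le\exp(-s^{\kappa/2})$ when $s$ is large.
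\end{proof}

\section{An unbounded component in every slab}\label{sec:slab}

To go from excursion sets to level sets, we use the following fact, proved in Appendix~\ref{app:top}.

\begin{lemma}\label{lem:top}
Let $X\subset\R^{d'}$ be closed and convex, let $u:X\to\R$ be continuous, and let $A_+\subset\{u>\ell\}$ and $A_-\subset\{u<\ell\}$ be non-empty and connected. Then $\{u=\ell\}$ has a component which meets every connected subset of $X$ that meets both $A_+$ and $A_-$.
\end{lemma}

\begin{proof}[Proof of Item i) of Theorem~\ref{thm:main}]
For every $\lambda>0$, the field $f(\lambda\,\cdot)$ has kernel $\lambda^{d/2}q(\lambda\,\cdot)$, which also satisfies Assumption~\ref{ass}. By scaling and translation, it is thus enough to treat the slab $X:=\R^2\times[-1,1]$.

Take $d'=3$. By Lemma~\ref{lem:ascent} and Proposition~\ref{prop:plane}, $A_+:=\Phi_f(U)$ is a.s.\ an unbounded connected subset of $\{f>\ell_0\}\cap X$. The same argument for $-f$ gives an unbounded connected subset $A_-$ of $\{f<-\ell_0\}\cap X$. For every $s$, the set $X\setminus(D(s)\times[-1,1])$ is connected and meets both $A_+$ and $A_-$. So for every $\ell\in[-\ell_0,\ell_0]$, the component given by Lemma~\ref{lem:top} is unbounded.
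\end{proof}

\section{A giant component that comes close to every point}\label{sec:giant}

Call \emph{lattice plane} a set $P=z+\R e_i+\R e_j$ with $z\in\Z^{d'}$ and $1\le i<j\le d'$. By isotropy, Proposition~\ref{prop:plane} holds in each lattice plane. Let $U_P$ be the unbounded component of $\{f^+>\ell_0\}\cap P$.

\begin{lemma}\label{lem:glue}
There exists $\ell_1\in(0,\ell_0]$ such that a.s.\ all the sets $U_P$ lie in a single component $\calU$ of $\{f^+>\ell_1\}$.
\end{lemma}

\begin{proof}
Any two lattice planes are joined by a finite chain of lattice planes in which consecutive ones share a line. By symmetry and countability, it suffices to connect $U_P$ and $U_{P'}$ for $P=\R e_1+\R e_2$ and $P'=\R e_1+\R e_3$.

A left--right crossing of $[0,n]^2$ starts from one of $n$ unit segments. By Lemma~\ref{lem:rsw}~i), the set $\{f>0\}\cap P$ therefore contains a path from $B(1)$ to $\partial B(n)$ with probability at least $1/(2n)$. The same holds for $P'$. Also, $f>0$ on $B(1)$ with positive probability, by continuity and the FKG inequality. Let $A_n(\ell)$ be the event that $0$ is joined to $\partial B(n)$ both in $\{f>\ell\}\cap P$ and in $\{f>\ell\}\cap P'$. The FKG inequality gives $\Pro[A_n(0)]\ge c/n^2$.

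Fix a large $n$ with $c/n^2>2\exp(-n^{\kappa/2})$. Since $A_n(\ell)$ increases to $A_n(0)$ as $\ell\downarrow0$, there is $\ell_1\in(0,\ell_0]$ with $\Pro[A_n(\ell_1)]>2\exp(-n^{\kappa/2})$. By Proposition~\ref{prop:plane}, with positive probability $A_n(\ell_1)$ occurs and its two paths meet $U_P$ and $U_{P'}$ respectively. As $f^+\ge f$, the sets $U_P$ and $U_{P'}$ then lie in the same component of $\{f^+>\ell_1\}$. This last event is invariant under translation by $e_1$, which acts ergodically on $W$. Hence it has probability $1$.
\end{proof}

\begin{proof}[Proof of Item ii) of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:plane}, applied in a lattice plane through $z$, for all $z\in\Z^{d'}$ of large norm we have
\[
\Pro\big[\textup{dist}(z,\calU)>(\log|z|)^{4/\kappa}\big]\le\exp\big(-(\log|z|)^2\big).
\]
This is summable, so a.s.\ only finitely many of these events occur. Let $N:=5/\kappa$. By Lemma~\ref{lem:ascent}, $A_+:=\Phi_f(\calU)$ is a connected subset of $\{f>\ell_1\}$ which, for all large $R$, comes within distance $(\log R)^N$ of every point of $[-R,R]^{d'}$. The same argument for $-f$ gives a connected subset $A_-$ of $\{f<-\ell_1\}$ with the same property.

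Let $\ell\in[-\ell_1,\ell_1]$ and apply Lemma~\ref{lem:top} with $X=\R^{d'}$. Since balls are connected, the resulting component meets all the balls in the statement, and in particular it is unbounded. Finally, we let $\delta$ be the smallest of the levels obtained for Item i) and for the finitely many values of $d'$.
\end{proof}

\appendix

\section{The near-critical window: proof of Proposition~\ref{prop:window}}\label{app:window}

As in \cite{MV}, we apply the OSSS inequality \cite{OSSS} to the white noise. We use its two-function form, together with the threshold functional of \cite{Riv,MRV}; see \cite{DM} for related estimates on the resampling of white noise in boxes.

\begin{lemma}[Two-function OSSS inequality]\label{lem:osss}
Let $X=(X_i)$ be a finite family of independent random elements, and let $X^{(i)}$ be obtained by resampling $X_i$. Suppose that an algorithm decides an event $A$ by revealing coordinates one at a time, and that it reveals $X_i$ with probability $\delta_i$. Then, for every integrable $F(X)$,
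\[
\Cov(\un_A,F(X))\le\sum_i\delta_i\,\E\big|F(X)-F(X^{(i)})\big|.
\]
\end{lemma}

\begin{proof}
We recall the argument of \cite{OSSS}. Let $i_1,\dots,i_\tau$ be the revealed indices and let $X'$ be an independent copy of $X$. For $0\le t\le\tau$, let $Y^t$ agree with $X$ at $i_{t+1},\dots,i_\tau$ and with $X'$ elsewhere. Then $(\un_A,Y^0)$ has the law of $(\un_A,X)$, and $Y^\tau=X'$. So the covariance is at most $\E\sum_{t=1}^\tau|F(Y^{t-1})-F(Y^t)|$. Given the first $t-1$ steps, on the event $\{t\le\tau,\ i_t=i\}$, the pair $(Y^{t-1},Y^t)$ has the law of $(X,X^{(i)})$. Summing over $t$ and $i$ gives the result.
\end{proof}

Let $s:=\sqrt R$ and $h:=f_s$, and let $T$ be the threshold of $\calR=[0,3R]\times[0,R]$. Tile $\R^2$ by squares $S_i$ of side $s$, and let $h_i:=q_s\star(\un_{S_i\times\R^{d-2}}W)$, restricted to $\calR$. These fields are independent and continuous, their sum is $h$, and $h_i$ vanishes at distance more than $s/4$ from $S_i$. We keep only the finitely many that are not zero. Let $h^{(i)}:=h-h_i+h_i'$, where $h_i'$ is an independent copy of $h_i$.

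\medskip

\textbf{The sum of the influences is bounded.} We claim that
\begin{equation}\label{eq:infl}
\sum_i\E\big|T(h)-T(h^{(i)})\big|\le2\pi\|q\|_{L^2}.
\end{equation}
First replace $T$ by a smooth non-decreasing function $F$ of finitely many values $h(x)$ which satisfies $F(u+t)=F(u)+t$ for constants $t$. Its partial derivatives $\partial_xF$ are non-negative and sum to $1$. Following Maurey and Pisier \cite{Pis}, consider $h^t:=h-h_i+h_i\cos t+h_i'\sin t$ for $t\in[0,\pi/2]$. This field has the law of $h$, and $\frac d{dt}h^t$ is independent of it and has the law of $h_i$. Hence
\[
\E\big|F(h)-F(h^{(i)})\big|\le\frac\pi2\sum_x\E[\partial_xF(h)]\;\E|h_i(x)|.
\]
At each $x$, at most four of the $h_i(x)$ are non-zero, so $\sum_i\E|h_i(x)|\le4\|q\|_{L^2}$. This proves \eqref{eq:infl} for $F$.

Now $T$ is non-decreasing and commutes with adding constants, so it is $1$-Lipschitz for the uniform norm. It is therefore a pointwise limit of such functions $F$: apply $T$ to the interpolation of $u$ on a fine grid, and mollify in the grid values. Fatou's lemma gives \eqref{eq:infl}.

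\medskip

\textbf{An algorithm with small revealment.} Let $A:=\{T(h)>0\}$ and $\Lambda:=\{t\}\times[0,R]$, with $t\in[0,3R]$. Call a point of $\calR$ \emph{known} once all the $h_i$ with $S_i$ within distance $s/4$ of it have been revealed. First reveal each $h_i$ with $S_i$ within distance $s$ of $\Lambda$. Then, as long as possible, reveal a new $h_i$ such that $S_i$ is within distance $s$ of a path of known points that lies in $\{h>0\}\cap\calR$ and starts from $\Lambda$. At the end, every path in $\{h>0\}\cap\calR$ starting from $\Lambda$ consists of known points. Since every crossing meets $\Lambda$, the event $A$ is decided.

If the center of $S_i$ is at distance at least $R^{3/4}$ from $\Lambda$, then $\delta_i\le CR^{-c}$ by Lemma~\ref{lem:rsw}~iii). For each $i$, this covers all but a fraction at most $R^{-1/4}$ of the values of $t$. Averaging Lemma~\ref{lem:osss} over $t$ and using \eqref{eq:infl}, we get $\Cov(\un_A,T(h))\le CR^{-c}$.

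\medskip

\textbf{Conclusion.} Write $T_\pm$ for the positive and negative parts of $T(h)$. Then
\[
\Cov(\un_A,T(h))=\Pro[A^c]\,\E[T_+]+\Pro[A]\,\E[T_-].
\]
Since $\Pro[A]\ge c$ by Lemma~\ref{lem:rsw}~ii), we obtain $\E[T_-]\le CR^{-c_1}$ for some $c_1>0$. By Lemma~\ref{lem:trunc}, $|T(f)-T(h)|\le R^{-\kappa/2}$ with probability tending to $1$. Markov's inequality now proves Proposition~\ref{prop:window} for any $\theta_0<\min(c_1,\kappa/2)$.

\section{Two properties of Gaussian fields}\label{app:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
By Assumption~\ref{ass}, the derivatives of order at most $3$ of $q-q_s$ have $L^2$ norm at most $Cs^{-\eps}$. So each derivative of order at most $2$ of $f-f_s$ has standard deviation at most $Cs^{-\eps}$, and its increment between $x$ and $y$ has standard deviation at most $Cs^{-\eps}|x-y|$. The inequalities of Dudley and Borell--TIS \cite[Theorems 1.3.3 and 2.1.1]{AT} give, for $t\ge C$,
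\[
\Pro\big[\|f-f_s\|_{B(1)}>ts^{-\eps}\big]\le e^{-ct^2},\qquad\text{and likewise}\qquad\Pro\big[\|f\|_{B(1)}>t\big]\le e^{-ct^2}.
\]
Take $\kappa:=\min(\eps,1)/2$ and $t=s^\kappa$, and use a union bound over $Cs^{Kd}$ unit balls.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nondeg}]
For distinct points $y_j$, the variance of $\sum_j\big(a_jf(y_j)+b_j\partial_1f(y_j)+c_j\partial_2f(y_j)\big)$ is a positive multiple of
\[
\int_{\R^d}|\hat q(\zeta)|^2\,\Big|\sum_j(a_j+ib_j\zeta_1+ic_j\zeta_2)\,e^{i\zeta\cdot y_j}\Big|^2d\zeta.
\]
Unless all the coefficients vanish, the sum is a non-zero analytic function, so the integral is positive. The covariance matrix is thus non-singular.

Suppose that its determinant tends to $0$ along a sequence of $\rho$-separated configurations. Along a subsequence, each difference $y_i-y_j$ converges or tends to infinity. Up to sign, the entries of the matrix are convolutions of two $L^2$ functions evaluated at these differences, and such convolutions are continuous and vanish at infinity. So the matrices converge to a block-diagonal matrix whose blocks are covariance matrices of the same type, at distinct points. This limit is non-singular, a contradiction.
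\end{proof}

\section{A topological lemma}\label{app:top}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
We use the classical fact that $X$ is unicoherent: if $X=F_1\cup F_2$ with $F_1,F_2$ closed and connected, then $F_1\cap F_2$ is connected. Indeed, otherwise there is a continuous $\varphi:X\to[0,1]$ whose set of values on $F_1\cap F_2$ is $\{0,1\}$. The function equal to $e^{i\pi\varphi}$ on $F_1$ and to $e^{-i\pi\varphi}$ on $F_2$ is continuous. As $X$ is convex, it can be written $e^{i\vartheta}$ with $\vartheta$ continuous. Then $\vartheta-\pi\varphi$ is constant on $F_1$ and $\vartheta+\pi\varphi$ is constant on $F_2$. So $\varphi$ is constant on $F_1\cap F_2$, a contradiction.

Below, closures and boundaries are relative to $X$. Let $F$ be the component of $\{u\ge\ell\}$ containing $A_+$, and let $V$ be the component of $X\setminus F$ containing $A_-$. Then $F$ is closed, $V$ is open, and $\partial V\subset\partial F\subset\{u=\ell\}$. The set $X\setminus V$ is connected, because it is the union of $F$ and of the other components of $X\setminus F$, each of which has a boundary point in $F$. By unicoherence, $\partial V=\overline V\cap(X\setminus V)$ is connected. A connected set that meets $A_-\subset V$ and $A_+\subset X\setminus V$ must meet $\partial V$. So the component of $\{u=\ell\}$ containing $\partial V$ has the required property.
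\end{proof}

{\footnotesize
\begin{thebibliography}{DRRV23}

\bibitem[AG91]{AG} M.~Aizenman and G.~Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63, 1991.

\bibitem[Ale96]{Alex} K.~S. Alexander. Boundedness of level lines for two-dimensional random fields. \emph{Ann. Probab.} 24, 1996.

\bibitem[AT07]{AT} R.~J. Adler and J.~E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.

\bibitem[BG17]{BG} V.~Beffara and D.~Gayet. Percolation of random nodal lines. \emph{Publ. Math. IH\'ES} 126, 2017.

\bibitem[CR85]{CR} M.~Campanino and L.~Russo. An upper bound on the critical percolation probability for the three-dimensional cubic lattice. \emph{Ann. Probab.} 13, 1985.

\bibitem[DM23]{DM} V.~Dewan and S.~Muirhead. Upper bounds on the one-arm exponent for dependent percolation models. \emph{Probab. Theory Related Fields} 185, 2023.

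\bibitem[DPR18]{DPR} A.~Drewitz, A.~Pr\'evost and P.-F. Rodriguez. The sign clusters of the massless Gaussian free field percolate on $\Z^d$, $d\ge3$ (and more). \emph{Comm. Math. Phys.} 362, 2018.

\bibitem[DRRV23]{DRRV} H.~Duminil-Copin, A.~Rivera, P.-F. Rodriguez and H.~Vanneuville. Existence of an unbounded nodal hypersurface for smooth Gaussian fields in dimension $d\ge3$. \emph{Ann. Probab.} 51, 228--276, 2023. arXiv:2108.08008.

\bibitem[Kes82]{Kes} H.~Kesten. \emph{Percolation Theory for Mathematicians}. Birkh\"auser, 1982.

\bibitem[KT23]{KT} L.~K\"ohler-Schindler and V.~Tassion. Crossing probabilities for planar percolation. \emph{Duke Math. J.} 172, 2023. arXiv:2011.04618.

\bibitem[LSS97]{LSS} T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25, 1997.

\bibitem[MRV23]{MRV} S.~Muirhead, A.~Rivera and H.~Vanneuville, with an appendix by L.~K\"ohler-Schindler. The phase transition for planar Gaussian percolation models without FKG. \emph{Ann. Probab.} 51, 2023.

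\bibitem[MV20]{MV} S.~Muirhead and H.~Vanneuville. The sharp phase transition for level set percolation of smooth planar Gaussian fields. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020. arXiv:1806.11545.

\bibitem[NS16]{NS} F.~Nazarov and M.~Sodin. Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. \emph{J. Math. Phys. Anal. Geom.} 12, 2016.

\bibitem[OSSS05]{OSSS} R.~O'Donnell, M.~Saks, O.~Schramm and R.~Servedio. Every decision tree has an influential variable. In \emph{Proc. 46th IEEE FOCS}, 2005.

\bibitem[Pis86]{Pis} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.

\bibitem[Pit82]{Pitt} L.~D. Pitt. Positively correlated normal variables are associated. \emph{Ann. Probab.} 10, 1982.

\bibitem[Riv21]{Riv} A.~Rivera. Talagrand's inequality in planar Gaussian field percolation. \emph{Electron. J. Probab.} 26, 2021.

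\bibitem[RV20]{RV} A.~Rivera and H.~Vanneuville. The critical threshold for Bargmann--Fock percolation. \emph{Ann. H. Lebesgue} 3, 2020.

\bibitem[Sev22]{Sev22} F.~Severo. Sharp phase transition for Gaussian percolation in all dimensions. \emph{Ann. H. Lebesgue} 5, 987--1008, 2022.

\bibitem[Sev24]{Sev24} F.~Severo. Uniqueness of unbounded component for level sets of smooth Gaussian fields. \emph{Int. Math. Res. Not.}, 2024.

\end{thebibliography}
}

\end{document}
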